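\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Index and higher order mean curvature]{Stability and index of hypersurfaces with constant higher order mean curvature in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42; Secondary 58E12}

\begin{abstract}
We prove that a closed stable hypersurface of $\mathbb S^{m+1}$ with nonzero constant $k$-th mean curvature is a geodesic sphere. This removes the hemisphere assumption from a theorem of Barbosa and Colares, for every $k$. More precisely, every other closed hypersurface with nonzero constant $k$-th mean curvature has weak index at least $m+2$, and this bound is sharp for each $k<m$. The result extends to linear Weingarten hypersurfaces of any order, and no ellipticity is assumed.
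\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Many variational problems for closed hypersurfaces in a space form have the geodesic spheres as their only stable solutions (see e.g. \cite{ACC, BC, BCE, CW13}). The model result is due to Barbosa, do Carmo and Eschenburg \cite{BCE} and concerns constant mean curvature. To describe its higher order version, let $\Sigma^m$ be a closed hypersurface in the unit sphere $\mathbb S^{m+1}$, with shape operator $A$ and $k$-th mean curvature $S_k$. Following Reilly \cite{Re}, the condition that $S_k$ be constant is the Euler-Lagrange equation of a curvature integral under a volume constraint. The second variation is
\begin{equation}\label{eq: Qk}
Q(f)=\int_\Sigma \langle T_{k-1}\nabla f,\nabla f\rangle-\tr\big(T_{k-1}(A^2+I)\big)f^2,
\end{equation}
where $T_{k-1}$ is a Newton transformation. The \emph{weak index} of $\Sigma$ is the index of $Q$ on the functions with $\int_\Sigma f=0$, and $\Sigma$ is \emph{stable} if its weak index is zero.

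Alencar, do Carmo and Colares \cite{ACC} for $k=2$, and Barbosa and Colares \cite{BC} for all $k$, showed that a stable $\Sigma$ is a geodesic sphere, provided that it lies in an open hemisphere. No such assumption is needed when $k=1$, and their work left open whether it is needed when $k\ge2$. The assumption is a strong one: it excludes the products of spheres, which are the basic non-umbilic examples. In this paper we show that it can be dropped for every $k$, and we determine the smallest index that a non-umbilic solution can have. The following is a special case of Theorem \ref{thm: main}.

\begin{theorem}\label{thm: 0}
Let $\Sigma^m$, $m\ge2$, be a closed connected oriented hypersurface immersed in $\mathbb S^{m+1}$. Suppose $S_k$ is a nonzero constant for some $1\le k\le m$. Then either $\Sigma$ is a geodesic sphere, or its weak index is at least $m+2$. In particular, if $\Sigma$ is stable, then it is a geodesic sphere.
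\end{theorem}

The value $m+2$ is attained for each $k\le m-1$ (Proposition \ref{prop: sharp}). The case $S_k=0$ is covered by Corollary \ref{cor: Sk}.

Let us compare this with earlier work. For $k=2$, results without the hemisphere assumption were obtained by Li and Wang \cite{LW} and by Chen and Wang \cite{CW13}. The conformal method was extended to operators $\dv(T\nabla\,\cdot\,)$ in \cite{CW19}, under the conditions $T>0$ and $2T\le(\tr T)I$. For $T=T_{k-1}$ with $k$ large, the second condition already fails on products of spheres. As for the index, the bound $m+3$ for unconstrained variations of a minimal hypersurface other than an equator goes back to \cite{Si, Ur, ES}, and the case $S_k=0$ was studied in \cite{BS}. For $k=1$, the bound $m+2$ for the weak index was conjectured in \cite{ABP}, and the bound $m+1$ was proved in \cite{PB}. Our concern is the case $k\ge2$, $S_k\ne0$, where $\tr T_{k-1}$ need not be constant and $T_{k-1}$ need not be positive. As far as we know, the index bound is new in this case, and so is the classification of stable hypersurfaces for general $k$.

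Theorem \ref{thm: main} applies to any linear combination of the $S_k$. It therefore also covers the isoperimetric problems for the quermassintegrals $W_0,\dots,W_m$, which are defined in Section \ref{sec: prelim}.

\begin{corollary}[Corollary \ref{cor: quotient}]
Let $0\le l<k\le m$, and let $\Sigma$ be a closed connected oriented hypersurface immersed in $\mathbb S^{m+1}$ with $S_k=\lambda S_l\not\equiv0$ for a constant $\lambda$. If $\Sigma$ is stable as a critical point of $W_k$ with $W_l$ fixed, then it is a geodesic sphere.
\end{corollary}

As in the papers above, our test functions are built from the position vector $x$ and the unit normal $\nu$. We use the complex combination $x+i\nu$, familiar from the Gauss map into the complex quadric \cite{Pa}, and pair it with \emph{complex} vectors. A weighted Minkowski formula then turns $-Q$ into a sum of squares on a space of complex dimension $m+3$.

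Section \ref{sec: prelim} contains the notation and the variational formulas. The main theorem is proved in Section \ref{sec: main}. Section \ref{sec: cor} gives the corollaries, the examples showing sharpness, and an eigenvalue estimate.

\section{Preliminaries}\label{sec: prelim}

Throughout, $\Sigma$ is a closed connected manifold of dimension $m\ge2$, and $x:\Sigma\to\mathbb S^{m+1}\subset\mathbb R^{m+2}$ is a smooth immersion with a unit normal field $\nu$. We write $\langle\cdot,\cdot\rangle$ and $\nabla$ for the induced metric and its connection. A dot denotes the inner product of $\mathbb R^{m+2}$. Both products are extended complex bilinearly. The area element is omitted from the integrals.

The shape operator is $A=d\nu$, and its eigenvalues are $\kappa_1,\dots,\kappa_m$. Let $S_k$ be their $k$-th elementary symmetric function, with $S_0=1$. The Newton transformations are
$$T_0=I,\qquad T_k=S_kI-AT_{k-1}.$$
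They are symmetric and commute with $A$. The eigenvalues of $T_{k-1}$ are $\partial S_k/\partial\kappa_j$.

\begin{lemma}\label{lem: newton}
For $1\le k\le m$ the following hold.
\begin{enumerate}
\item $\tr T_{k-1}=(m-k+1)S_{k-1}$ and $\tr(T_{k-1}A)=kS_k$.
\item $\dv T_{k-1}=0$ and $\dv(T_{k-1}A)=dS_k$.
\item Under a variation with velocity $f\nu$,
\begin{gather*}
\frac{d}{dt}S_k=-\dv(T_{k-1}\nabla f)-\tr\big(T_{k-1}(A^2+I)\big)f,\\
\frac{d}{dt}\int_\Sigma S_{k-1}=\int_\Sigma f\big(kS_k-(m-k+2)S_{k-2}\big),
\end{gather*}
where $S_{-1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These formulas are standard, see \cite{Re, BC}. The second identity in (2) follows from $T_{k-1}A=S_kI-T_k$ and $\dv T_k=0$.
\end{proof}

Along a variation of $\Sigma$, let $W_0$ be the signed volume swept out, let $W_1$ be the area, and put
$$kW_k=\int_\Sigma S_{k-1}+(m-k+2)W_{k-2},\qquad 2\le k\le m.$$
By Lemma \ref{lem: newton} and induction, $\frac{d}{dt}W_k=\int_\Sigma fS_k$.

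Now fix real numbers $\gamma_1,\dots,\gamma_m$ and define
$$F=\sum_{k=1}^m\gamma_kS_k,\qquad T=\sum_{k=1}^m\gamma_kT_{k-1}.$$
Let $\tau_j$ be the eigenvalue of $T$ in the principal direction of $\kappa_j$, and set
$$a=\tr T,\qquad b=\tr(TA),\qquad c=\tr(TA^2).$$
We call $\Sigma$ a \emph{linear Weingarten hypersurface} if $F$ is equal to a constant $F_0$. In this case Lemma \ref{lem: newton} gives
\begin{equation}\label{eq: divfree}
\dv T=0\quad\text{and}\quad\dv(TA)=0.
\end{equation}
Moreover $\Sigma$ is a critical point of $\sum_k\gamma_kW_k-F_0W_0$, with second variation
\begin{equation}\label{eq: Q}
Q(f)=\int_\Sigma\langle T\nabla f,\nabla\bar f\rangle-(a+c)|f|^2=-\int_\Sigma\bar f\,Jf,
\end{equation}
where $Jf=\dv(T\nabla f)+(a+c)f$. For $F=S_k$ this is \eqref{eq: Qk}. We denote by $\Ind(\Sigma)$ the supremum of the dimensions of the spaces of real smooth functions on which $Q$ is negative definite. Imposing $j$ linear constraints on $f$ lowers the index by at most $j$.

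We have written \eqref{eq: Q} so that it makes sense for complex functions. This does not change the index.

\begin{lemma}\label{lem: complex}
If $Q$ is negative definite on a subspace of $C^\infty(\Sigma,\mathbb C)$ of complex dimension $d$, then $\Ind(\Sigma)\ge d$.
\end{lemma}

\begin{proof}
The real and imaginary parts of the functions in this subspace span a finite dimensional real space $E$, and $E\otimes\mathbb C$ contains the subspace. A basis of $E$ which diagonalizes $Q$ also diagonalizes the Hermitian form $Q$ on $E\otimes\mathbb C$, with the same diagonal entries. So at least $d$ of these entries are negative.
\end{proof}

\section{Main results}\label{sec: main}

In this section $F$ is assumed to be constant on $\Sigma$. We first derive an integral identity (Proposition \ref{prop: main}), and then deduce the main result (Theorem \ref{thm: main}) from it.

For a vector $v\in\mathbb C^{m+2}$ we write
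$$\ell=x\cdot v,\qquad u=\nu\cdot v,\qquad v=v^T+\ell x+u\nu.$$
Differentiating these relations in a tangent direction $Y$ gives
\begin{equation}\label{eq: grad}
\nabla\ell=v^T,\qquad\nabla u=Av^T,\qquad\nabla_Yv^T=-\ell\,Y-u\,AY.
\end{equation}
Hence, for any symmetric $(1,1)$ tensor $P$ with $\dv P=0$,
\begin{equation}\label{eq: div}
\dv(Pv^T)=-\ell\tr P-u\tr(PA).
\end{equation}
Multiplying by a smooth function $\varphi$ and integrating, we get
\begin{equation}\label{eq: mink}
\int_\Sigma\varphi\big(\ell\tr P+u\tr(PA)\big)=\int_\Sigma\langle P\nabla\varphi,v^T\rangle.
\end{equation}
For $P=T_k$, this is the weighted Hsiung-Minkowski formula of Kwong \cite{Kw} in the sphere. It has the following consequence.

\begin{lemma}\label{lem: sym}
For every $v\in\mathbb C^{m+2}$,
$$\int_\Sigma\im(\bar\ell u)=\int_\Sigma a\im(\bar\ell u)=\int_\Sigma c\im(\bar\ell u)=0.$$
\end{lemma}

\begin{proof}
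Let $P$ be one of $I$, $T$ and $TA$. Then $P$ and $PA$ are real and symmetric, and $\dv P=0$ by \eqref{eq: divfree}. For $\varphi=\bar u$ and $\varphi=\bar\ell$, the right hand side of \eqref{eq: mink} equals $\int_\Sigma\langle PA\bar v^T,v^T\rangle$ and $\int_\Sigma\langle P\bar v^T,v^T\rangle$ respectively. Both numbers are real. Taking imaginary parts in \eqref{eq: mink} therefore gives
$$\int_\Sigma\tr P\,\im(\bar\ell u)=0\quad\text{and}\quad\int_\Sigma\tr(PA)\im(\bar\ell u)=0.$$
Now use the first identity with $P=I$ and $P=T$, and the second with $P=TA$.
\end{proof}

\begin{proposition}\label{prop: main}
For $(t,v)\in\mathbb C\times\mathbb C^{m+2}$, let
$$f_{t,v}=t+(x+i\nu)\cdot v,\qquad p=\ell+t,\qquad q=u-it.$$
Then
\begin{equation}\label{eq: main}
Q(f_{t,v})=-\int_\Sigma\sum_{j=1}^m\tau_j\,|\kappa_jp-q|^2
\end{equation}
and
\begin{equation}\label{eq: norm}
\int_\Sigma|f_{t,v}|^2=\int_\Sigma\big(|p|^2+|q|^2-|t|^2\big).
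\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq: grad}, and by \eqref{eq: div} with $P=T$ and $P=TA$,
$$\dv(T\nabla\ell)=-a\ell-bu,\qquad\dv(T\nabla u)=-b\ell-cu.$$
Therefore
$$J1=a+c,\qquad J\ell=c\ell-bu,\qquad Ju=au-b\ell.$$
Put $\zeta=\ell+iu$, so that $f_{t,v}=t+\zeta$. At each point of $\Sigma$ consider the Hermitian form
$$N(z,w)=c|z|^2-2b\re(\bar zw)+a|w|^2=\sum_{j=1}^m\tau_j|\kappa_jz-w|^2$$
on $\mathbb C^2$. Since $J\zeta=c\ell-bu+i(au-b\ell)$, expanding gives the two pointwise identities
\begin{align*}
\re(\bar\zeta J\zeta)&=N(\ell,u)-(a+c)\im(\bar\ell u),\\
N(p,q)&=N(\ell,u)+2\re(\bar t\,J\zeta)+(a+c)|t|^2.
\end{align*}
The operator $J$ is formally self-adjoint, so
\begin{align*}
-Q(f_{t,v})&=\int_\Sigma(a+c)|t|^2+2\re(\bar t\,J\zeta)+\re(\bar\zeta J\zeta)\\
&=\int_\Sigma N(p,q)-\int_\Sigma(a+c)\im(\bar\ell u).
\end{align*}
The last integral vanishes by Lemma \ref{lem: sym}, which proves \eqref{eq: main}. In the same way, \eqref{eq: norm} follows from Lemma \ref{lem: sym} and the identity
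$$|f_{t,v}|^2=|p|^2+|q|^2-|t|^2-2\im(\bar\ell u).\qedhere$$
\end{proof}

The identity \eqref{eq: main} is useful when $T$ is nonnegative and not too degenerate. The next two lemmas show that the index is infinite otherwise. In both proofs we use that functions with disjoint supports are orthogonal with respect to $Q$.

\begin{lemma}\label{lem: neg}
If $T$ has a negative eigenvalue at some point, then $\Ind(\Sigma)=\infty$.
\end{lemma}

\begin{proof}
There is a real smooth function $\psi$ with $\langle T\nabla\psi,\nabla\psi\rangle<0$ on a nonempty open set. If $\chi\not\equiv0$ is a real smooth function supported in this set, then
$$Q(\chi e^{is\psi})=Q(\chi)+s^2\int_\Sigma\chi^2\langle T\nabla\psi,\nabla\psi\rangle,$$
which is negative for large real $s$. We can choose any number of such $\chi$ with disjoint supports. The result follows from Lemma \ref{lem: complex}.
\end{proof}

\begin{lemma}\label{lem: deg}
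Suppose $T\ge0$, $T\not\equiv0$ and $ac=b^2$ everywhere on $\Sigma$. Then either $\Sigma$ is totally umbilic, or $\Ind(\Sigma)=\infty$.
\end{lemma}

\begin{proof}
The open set $U=\{a>0\}$ is nonempty, and $\kappa=b/a$ is smooth on $U$. There we have
$$\sum_{j=1}^m\tau_j(\kappa_j-\kappa)^2=c-\frac{b^2}{a}=0,$$
so $TA=\kappa T$. Taking the divergence and using \eqref{eq: divfree}, we obtain $T\nabla\kappa=0$. Consider the map $y=\kappa x-\nu$ from $U$ to $\mathbb R^{m+2}$. Its differential is
\begin{equation}\label{eq: dy}
dy(Y)=\langle\nabla\kappa,Y\rangle\,x+(\kappa I-A)Y,
\end{equation}
and it follows that $dy\circ T=0$.

Suppose first that $dy\equiv0$ on $U$. The two terms in \eqref{eq: dy} are orthogonal, so $A=\kappa I$ and $\kappa$ is locally constant. Then $a$ is a positive constant on each component of $U$, and so each component is closed in $\Sigma$. Hence $U=\Sigma$ and $\Sigma$ is totally umbilic.

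Otherwise some coordinate $w$ of $y$ takes all the values in a nonempty open interval $\mathcal I$, and $T\nabla w=0$ on $U$. Fix a smooth function $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For a real function $g\in C_c^\infty(\mathcal I)$, $g\not\equiv0$, and for $\varepsilon>0$, the function $f_\varepsilon=\eta(a/\varepsilon)\,g(w)$ extends by zero to a smooth function on $\Sigma$. Since $T\nabla w=0$,
$$Q(f_\varepsilon)=\int_Ug(w)^2\left(\frac{\eta'(a/\varepsilon)^2}{\varepsilon^2}\langle T\nabla a,\nabla a\rangle-(a+c)\,\eta(a/\varepsilon)^2\right).$$
The function $a$ is smooth and nonnegative on the closed manifold $\Sigma$, so Taylor's formula along geodesics gives $|\nabla a|^2\le Ca$ for a constant $C$. Also $T\le aI$, and thus $\langle T\nabla a,\nabla a\rangle\le Ca^2$. The first term in the parentheses is therefore bounded independently of $\varepsilon$. It vanishes outside $\{\varepsilon\le a\le2\varepsilon\}$. By dominated convergence,
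$$\lim_{\varepsilon\to0}Q(f_\varepsilon)=-\int_U(a+c)\,g(w)^2<0.$$
We can choose any number of such $g$ with disjoint supports, so $\Ind(\Sigma)=\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: main}
Let $\Sigma^m$, $m\ge2$, be a closed connected oriented hypersurface immersed in $\mathbb S^{m+1}$ on which $F=\sum_k\gamma_kS_k$ is constant. Assume that $T=\sum_k\gamma_kT_{k-1}$ does not vanish identically. Then either $\Sigma$ is a geodesic sphere, or
$$\Ind(\Sigma)\ge m+3.$$
\end{theorem}

\begin{proof}
If $\Sigma$ is totally umbilic, then it covers a geodesic sphere, and the covering is trivial because $m\ge2$. So assume that $\Sigma$ is not totally umbilic. By Lemmas \ref{lem: neg} and \ref{lem: deg}, we may also assume that $T\ge0$, and that
$$ac-b^2=\sum_{j<l}\tau_j\tau_l(\kappa_j-\kappa_l)^2$$
is positive on a nonempty open set $\mathcal O$.

By \eqref{eq: main}, $Q(f_{t,v})\le0$ for all $(t,v)$. Suppose $Q(f_{t,v})=0$. At each point of $\mathcal O$ there are indices $j,l$ with $\tau_j,\tau_l>0$ and $\kappa_j\ne\kappa_l$. Then $\kappa_jp=q=\kappa_lp$, so $p=q=0$. This means that $\ell=-t$ and $u=it$ on $\mathcal O$. In particular $v^T=\nabla\ell=0$ there, and the last equation in \eqref{eq: grad} becomes
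$$t\,(I-iA)=0\quad\text{on }\mathcal O.$$
The eigenvalues of $A$ are real, so $t=0$. Hence $v=v^T+\ell x+u\nu=0$.

We have shown that $Q(f_{t,v})<0$ whenever $(t,v)\ne0$. So the complex linear map $(t,v)\mapsto f_{t,v}$ is injective, and $Q$ is negative definite on its image, which has complex dimension $m+3$. Lemma \ref{lem: complex} finishes the proof.
\end{proof}

\begin{remark}
The assumption on $T$ only excludes the case where $Q$ is identically zero. Since $F$ can be replaced by $-F$, the same bound holds for the index of $-Q$. So our conclusions do not depend on the sign convention used to define stability.
\end{remark}

\section{Examples and applications}\label{sec: cor}

\subsection{Stable hypersurfaces}
Taking $F=S_k$, we obtain the following result, which contains Theorem \ref{thm: 0}.

\begin{corollary}\label{cor: Sk}
Suppose $S_k$ is constant on $\Sigma$ for some $1\le k\le m$. Then one of the following holds.
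\begin{enumerate}
\item $\Sigma$ is a geodesic sphere.
\item The rank of $A$ is at most $k-2$ everywhere. In this case $S_k=0$ and $Q\equiv0$.
\item The weak index of $\Sigma$ is at least $m+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $T_{k-1}\not\equiv0$, then (1) or (3) holds by Theorem \ref{thm: main}, since $\int_\Sigma f=0$ is a single linear constraint. If $T_{k-1}\equiv0$, then $k\ge2$, $Q\equiv0$, and $S_{k-1}=S_k=0$ by Lemma \ref{lem: newton}. So at each point of $\Sigma$, the derivative of order $m-k$ of the polynomial
$$\prod_{j=1}^m(s+\kappa_j)=\sum_{j=0}^mS_js^{m-j}$$
has a multiple root at $s=0$. By Rolle's theorem, if a polynomial has only real roots, then so does its derivative, and every multiple root of the derivative is a root of the polynomial. Applying this repeatedly, we see that at least $m-k+2$ of the $\kappa_j$ vanish. This is (2).
\end{proof}

Conversely, on a geodesic sphere we can choose $\nu$ so that $A=\kappa I$ with $\kappa\ge0$. Then $Q(f)$ is a nonnegative multiple of $\int_\Sigma|\nabla f|^2-m(1+\kappa^2)f^2$. Since $m(1+\kappa^2)$ is the first nonzero eigenvalue of the Laplacian, the sphere is stable.

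Next let $0\le l<k\le m$ and suppose $S_k=\lambda S_l$ for a constant $\lambda$. Then $\Sigma$ is a critical point of $W_k-\lambda W_l$. We say that it is stable as a critical point of $W_k$ with $W_l$ fixed if the second variation of $W_k-\lambda W_l$ is nonnegative whenever $\int_\Sigma fS_l=0$.

\begin{corollary}\label{cor: quotient}
Suppose $S_k=\lambda S_l\not\equiv0$ on $\Sigma$. Then either $\Sigma$ is a geodesic sphere, or the second variation of $W_k-\lambda W_l$ has index at least $m+2$ on the functions with $\int_\Sigma fS_l=0$. In particular, if $\Sigma$ is stable, then it is a geodesic sphere.
\end{corollary}

\begin{proof}
The case $l=0$ is Corollary \ref{cor: Sk}. For $l\ge1$, take $F=S_k-\lambda S_l$. By Lemma \ref{lem: newton}, $\tr(TA)=(k-l)S_k\not\equiv0$. So $T\not\equiv0$ and Theorem \ref{thm: main} applies.
\end{proof}

\begin{remark}
There are only $m+1$ functionals $W_0,\dots,W_m$. So a hypersurface as in Theorem \ref{thm: main} which is not a geodesic sphere still has index at least $2$ when all of them are fixed to first order at the same time.
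\end{remark}

\subsection{Sharpness}
For $r,s>0$ with $r^2+s^2=1$, let
$$\Sigma_r=\mathbb S^1(r)\times\mathbb S^{m-1}(s)\subset\mathbb S^{m+1}.$$
At the point $(r\omega_1,s\omega_2)$, where $|\omega_1|=|\omega_2|=1$, we take $\nu=(-s\omega_1,r\omega_2)$. With $\kappa=r/s$, the principal curvatures are $\kappa_1=-1/\kappa$ and $\kappa_2=\dots=\kappa_m=\kappa$.

\begin{proposition}\label{prop: sharp}
Let $1\le k\le m-1$, $F=S_k$ and $k<(m-k)\kappa^2\le k+2$. Then $S_k$ is a positive constant on $\Sigma_r$, $\Ind(\Sigma_r)=m+3$, and the weak index of $\Sigma_r$ is $m+2$.
\end{proposition}

\begin{proof}
Put $\beta=(m-k)\kappa^2-k+1$, so that $1<\beta\le3$. A direct computation gives
$$\tau_1=\binom{m-1}{k-1}\kappa^{k-1},\qquad\tau_2=\dots=\tau_m=\frac{\beta\tau_1}{(m-1)\kappa^2},\qquad S_k=\frac{(\beta-1)\tau_1}{k\kappa^2}>0.$$
We have $1+\kappa_1^2=r^{-2}$ and $1+\kappa^2=s^{-2}$. So on the products of spherical harmonics of degrees $d_1$ and $d_2$ on the two factors, $-J$ acts as multiplication by
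\begin{equation}\label{eq: spec}
\frac{\tau_1}{r^2}\left(d_1^2-1+\beta\left(\frac{d_2(d_2+m-2)}{m-1}-1\right)\right).
\end{equation}
Since $1<\beta\le3$, this number is negative exactly when $(d_1,d_2)$ is $(0,0)$, $(1,0)$ or $(0,1)$. The corresponding spaces have dimensions $1$, $2$ and $m$. The constraint $\int_\Sigma f=0$ removes only the first of them.
\end{proof}

We do not claim that products of spheres are the only hypersurfaces of weak index $m+2$.

\subsection{An eigenvalue estimate}
Suppose now that $T$ is positive definite. Then $-J$ has a discrete spectrum $\mu_1<\mu_2\le\cdots$, counted with multiplicity, and Theorem \ref{thm: main} has the following quantitative form.

\begin{theorem}\label{thm: eigen}
Suppose $F$ is constant on $\Sigma$, $T>0$, and $\Sigma$ is not a geodesic sphere. Then $\mu_{m+3}<0$ and
$$\mu_{m+3}\le-\frac12\min_\Sigma\left(a+c-\sqrt{(a-c)^2+4b^2}\right).$$
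Equality holds for the hypersurfaces of Proposition \ref{prop: sharp}.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm: main}. Denote the right hand side of the inequality by $-\delta$. Then $\delta\ge0$ is the minimum over $\Sigma$ of the smaller eigenvalue of the form $N$ in the proof of Proposition \ref{prop: main}. By \eqref{eq: main} and \eqref{eq: norm},
$$Q(f_{t,v})\le-\delta\int_\Sigma\big(|p|^2+|q|^2\big)\le-\delta\int_\Sigma|f_{t,v}|^2.$$
Since $T>0$, we have $ac>b^2$ at every non-umbilic point. As in the proof of Theorem \ref{thm: main}, the functions $f_{t,v}$ then form a space of complex dimension $m+3$. The inequality follows from the min-max principle.

On $\Sigma_r$ the vectors $(\kappa_1,-1)$ and $(\kappa,-1)$ are orthogonal. So the eigenvalues of $N$ are $\tau_1/r^2$ and $(m-1)\tau_2/s^2=\beta\tau_1/r^2$, and $\delta=\tau_1/r^2$. By \eqref{eq: spec}, $\mu_{m+3}=-\tau_1/r^2$.
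\end{proof}

\end{document}
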